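\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Js}{J^{\sharp}}
\newcommand{\Jo}{J^{\circ}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\Col}{Col}

\title{The deformed instanton homology of spatial webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rank of Kronheimer and Mrowka's deformed instanton homology of a web in $\R^3$ is related to the branched double covers of the links contained in the web. An exact formula is obtained for a class of webs that includes all links, all bipartite webs and all planar webs. For every web, planar or not, the rank is at least the number of Tait colorings.
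\end{abstract}

\section{Introduction}

\subsection{Statement of results}

A \emph{web} is an embedded trivalent graph, in which circles without vertices are allowed. To a web $K\subset\R^3$, Kronheimer and Mrowka assigned an $SO(3)$ instanton homology $\Js(K)$, a vector space over $\F=\Z/2$ \cite{KM-Tait}. In \cite{KM-def} they deformed it to a module $\Js(K;\Gamma)$ over $R=\F[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$, satisfying
\begin{equation}\label{eq:semicont}
 \dim_{\F}\Js(K)\ge\rank_R\Js(K;\Gamma).
\end{equation}
Their main theorem says that, when $K$ is \emph{planar}, the rank on the right is $\Tait(K)$, the number of Tait colorings. Hence $\dim\Js(K)\ge\Tait(K)$ for planar webs. They left open whether this inequality holds for other webs \cite[\S6.1]{KM-def}. We shall extend their theorem to spatial webs, and answer that question.

A \emph{$1$-set} of $K$ is a set $s$ of edges having exactly one end at each vertex. The remaining edges form a link $C(s)\subset S^3$. A component of $C(s)$ is \emph{odd} if it contains an odd number of vertices, and $s$ is \emph{even} if there are no odd components. Over the field of fractions $\kk$ of $R$, there is the edge decomposition of \cite{KM-def},
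\begin{equation}\label{eq:edge}
 \Js(K;\Gamma)\otimes_R\kk=\bigoplus_{\text{$1$-sets }s}V(K;s).
\end{equation}

For a non-empty link $C$, let $\Sigma(C)$ be the branched double cover, let $b(C)$ be its first Betti number, and put
\[
 D(C)=2^{\,b(C)+1}\,\bigl|\Tors H_1(\Sigma(C);\Z)\bigr|.
\]
Thus $D(C)=2\det C$ if the determinant is non-zero. Put $D(\emptyset)=1$.

By a \emph{coloring} of $C$ we mean an integral Fox coloring: a labeling of the arcs of a diagram by integers, such that at each crossing the label of the overpass is the mean of the other two. The colorings form a group $\Col(C)$ of rank $b(C)+1$. The parity of a coloring is constant on each component, and we call two components \emph{equivalent} if every coloring gives them the same parity. We say that a $1$-set $s$ is
\begin{itemize}
\item \emph{balanced}, if each equivalence class of components of $C(s)$ contains an even number of odd components;
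\item \emph{obstructed}, if for some coloring of $C(s)$ the sum of the colors at the vertices of $K$ is odd.
\end{itemize}
Even $1$-sets are balanced, and so are all $1$-sets with $\det C(s)\ne0$.

\begin{theorem}\label{thm:main}
Let $K\subset\R^3$ be any web and $s$ any $1$-set. Then
\[
 \dim V(K;s)\le D(C(s)).
\]
Equality holds if $s$ is balanced, and $V(K;s)=0$ if $s$ is obstructed.
\end{theorem}

\begin{corollary}\label{cor:Tait}
For every web $K\subset\R^3$,
\[
 \dim_{\F}\Js(K)\ \ge\ \rank_R\Js(K;\Gamma)\ \ge\sum_{s\ \mathrm{balanced}}D(C(s))\ \ge\ \Tait(K).
\]
\end{corollary}

\begin{corollary}\label{cor:exact}
Suppose that, for each $1$-set $s$, the link $C(s)$ is an unlink, or has $b\le1$, or has at most two odd components. Then
\[
 \rank_R\Js(K;\Gamma)=\sum_{s\ \mathrm{balanced}}D(C(s)).
\]
In particular this holds for planar webs, where the sum is $\Tait(K)$, and for all embeddings of bipartite graphs. For a link the rank is the sum of $D(C)$ over all sublinks $C$, and for a knot it is $1+2\det K$.
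\end{corollary}

\subsection{Ingredients of the proof}

It is shown in \cite{KM-def} that $V(K;s)$ depends only on the link $C(s)$ and its set of odd components. For a planar web the link is trivial, and the calculation ends there. To handle an arbitrary link we use the skein exact triangles, and the work lies in showing that certain maps in them are zero. There are three steps.

The first is a vanishing theorem (section~\ref{sec:vanish}). The operator $w_2$ of a point acts on the deformed homology as a scalar $P$ which is transcendental over $\F$. On the other hand, a suitable surface meeting $K$ in an odd number of points forces $w_2$ to satisfy a polynomial equation over $\F$. This disposes of the obstructed $1$-sets.

In the second step (section~\ref{sec:tangles}) we vary a rational tangle in $C$. The vanishing of one group in such a family propagates through the Farey tessellation and splits the exact triangles. This is enough for knots, and leads to the result for links of non-zero determinant.

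A link of determinant zero bounds a disconnected surface. The third step (section~\ref{sec:bands}) shows that a band joining two components of such a surface induces a surjection. We reduce to the case that one component is an annulus or a M\"obius band. The obstruction to surjectivity then lies in the homology of a web in $S^1\times S^2$, and this space is small enough that the obstruction can be tested on explicit examples.

\subsection{Remarks}

For a $1$-set which is neither balanced nor obstructed, we obtain only the upper bound. Such a $1$-set has at least four odd components and $b(C(s))\ge2$. Our results have no bearing on the four-color theorem, for which the program of \cite{KM-Tait} needs the opposite inequality $\dim\Js(K)\le\Tait(K)$ for planar webs. (A proof of that inequality is claimed in the preprint \cite{Zhuang}; the later paper \cite{KM-SU3} still refers to it as a conjecture. We do not use it.)

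The planar theorem of \cite{KM-def} has counterparts in the combinatorial theory of Khovanov and Robert \cite{KR} and in $SU(3)$ instanton homology \cite{KM-SU3}. Both concern planar webs. The $SU(2)$ homology of links with the same local coefficients is studied in \cite{KM-BN}, and is related to equivariant instanton homology by Daemi and Scaduto \cite{DS}.

The number $D(C)$ is the total Betti number of the space of homomorphisms $\pi_1(S^3\setminus C)\to O(2)$ sending meridians to reflections. So Theorem~\ref{thm:main} has the shape of a localization theorem for an involution in $SO(3)$. This suggested the statement, but the proof uses no equivariant theory. The use of $S^1\times S$ in section~\ref{sec:vanish} is borrowed from Fr{\o}yshov's proof of nilpotency in \cite{Froyshov}. Section~\ref{sec:tangles} is modeled on the vanishing of maps on $HF^\infty$ when $b^+>0$ \cite{OS}. Deriving local relations from excision is a technique of \cite{KM-Tait}.

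\section{The deformed homology over a field}

\subsection{Summary of known properties}

For a web $K$ in a closed, connected, oriented $3$-manifold $Y$ with framed basepoint, write
\[
 J(Y,K)=\Js(Y,K;\Gamma)\otimes_R\kk,
\]
or simply $J(K)$. This finite-dimensional vector space is the Morse homology of the Chern--Simons functional on a space $\B^\sharp$ of orbifold $SO(3)$ connections on $(Y,K)\#(S^3,\theta)$. The connections are marked near the theta graph $\theta$, and the local system is defined by holonomy along $\theta$. It is functorial for cobordisms containing dotted foams. Set
\[
 P=T_1T_2T_3\,\bigl(1+T_2^{-1}T_3^{-1}+T_3^{-1}T_1^{-1}+T_1^{-1}T_2^{-1}\bigr)^2,
 \qquad A=\kk[u]/(u^2+P).
\]
Since $P$ is not a square in $\kk$, the ring $A$ is a field. Dimensions and tensor products are over $\kk$ unless stated otherwise. We use the following facts. The section numbers refer to \cite{KM-def}.

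\begin{itemize}
\item[(A)] \emph{Excision} (\S\S2.2, 3.3). We have $J(S^3,\emptyset)=\kk$, and the excision cobordism gives an isomorphism $J(Y_1\#Y_2,K_1\cup K_2)\cong J(Y_1,K_1)\otimes J(Y_2,K_2)$, natural for split cobordisms.

\item[(B)] \emph{Operators} (\S\S4, 5.4). The edges give commuting operators $u_e$ with $u_e^3+Pu_e=0$, and the three operators at a vertex sum to zero. The summand $V(K;s)$ is defined by $u_e=0$ for $e\in s$ and $u_e^2=P$ for $e\notin s$. The operator $w_2$ defined by the second Stiefel--Whitney class of the universal bundle at a non-singular point is multiplication by $P$.

\item[(C)] \emph{Homologous $1$-sets} (\S5.5). If $C(s)=C(s')=C$ and $[s]=[s']$ in $H_1(Y,C;\F)$, then $V(K;s)\cong V(K';s')$. The isomorphism is obtained by breaking a homology into isotopies, births, deaths, saddles and bigon moves. It is therefore a composite of isomorphisms induced by foams supported near the homology, and of their inverses.

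\item[(D)] \emph{Exact triangles} (\S3.3, after \cite{KM-tri}). Let $K_2,K_1,K_0$ differ in a ball as in the unoriented skein relation, in the cyclic order of \cite{KM-tri}. Let $L_i$ be obtained from $K_i$ by adding a standard edge, the \emph{rung}, between the two strands in the ball. For $i\in\Z/3$, foams supported in the ball give an exact sequence
\[
 \cdots\to J(L_{i+2})\to J(K_{i+1})\to J(K_i)\to J(L_{i+2})\to\cdots,
\]
in which the map from $K_{i+1}$ to $K_i$ is the saddle.

\item[(E)] \emph{The unknot} (\S5.2). We have $J(U)=\kk[u]/(u^3+Pu)$, generated by the class of a disk. So $V(U;\emptyset)=A$. An unknotted sphere with $0,1,2,3,4$ dots evaluates to $0,0,1,0,P$ respectively.

\item[(F)] \emph{Morse inequality} (as used in \S\S5.2, 5.3). The critical set is the space of homomorphisms $\pi_1(Y\setminus K)\to SO(3)$ sending meridians to elements of order $2$. If it is Morse--Bott, then $\dim J$ is at most the number of critical points of a Morse function on it. The same holds for each component of $\B^\sharp$ separately.
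\end{itemize}

For $C\subset S^3$ and $\omega\in H_1(S^3,C;\F)$, we write $d(C,\omega)$ for $\dim V(K;s)$, where $C(s)=C$ and $[s]=\omega$. The class $\omega$ is determined by the set of odd components, so it makes sense to call it balanced or obstructed. We abbreviate $V(C;\emptyset)$ to $V(C)$.

\subsection{Operators from loops}

Let $\mathbb E$ be the universal $SO(3)$ bundle. For $\gamma\in H_1(Y\setminus K;\F)$, the slant product $w_2(\mathbb E)/\gamma$ lies in $H^1(\B^\sharp;\F)$. By the construction of \cite[\S4.3]{KM-def}, it defines an operator $\nu(\gamma)$ on $J(K)$. These operators commute and are additive in $\gamma$. A cobordism map intertwines $\nu(\gamma)$ and $\nu(\gamma')$ if the loops are homologous in the complement of the foam. For a meridian $m_e$ of an edge, the slant product is the class that defines $u_e$ \cite[\S4.5]{KM-def}, so $\nu(m_e)=u_e$.

An operator on a finite-dimensional space splits it into a summand where it is nilpotent and one where it is invertible. We shall often specify a summand of $J(K)$ by conditions of this sort.

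\begin{lemma}\label{lem:even-loop}
If $K\subset S^3$ and $\gamma$ has even linking number with $C(s)$, then $\nu(\gamma)^2=0$ on $V(K;s)$.
\end{lemma}

\begin{proof}
Write $\gamma$ as a sum of meridians $m_e$, an even number of which belong to edges of $C(s)$. Then $\nu(\gamma)^2=\sum u_e^2$ is an even multiple of $P$.
\end{proof}

If $c$ is a circle component of $K$, then $\B^\sharp$ is a disjoint union of two parts, according to the value of $w_2$ on the torus surrounding $c$. We call this value the \emph{type} at $c$. It gives a decomposition $J=J^0\oplus J^1$, preserved by all the above operators.

\subsection{Local relations}

Let $N$ be a ball or a solid torus, and let $T$, $T'$ be webs in $N$ with the same endpoints on $\partial N$. A \emph{completion} is an embedding of $N$ in a closed $3$-manifold $Y$, together with a web in the exterior having those endpoints. It turns $T$ and $T'$ into webs $K$ and $K'$ in $Y$. Put
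\[
 Z(T,T')=(-N,T)\cup_\partial(N,T').
\]
A dotted foam $\Phi\subset[0,1]\times N$ from $T$ to $T'$, which is a product near $[0,1]\times\partial N$, has boundary $Z(T,T')$. After removing a small ball, it defines an element $[\Phi]\in J(Z(T,T'))$.

\begin{lemma}\label{lem:local}
Each completion determines a linear map $z\mapsto\hat z$ from $J(Z(T,T'))$ to $\operatorname{Hom}(J(K),J(K'))$ with the following properties.
\begin{itemize}
\item[(a)] If $z=[\Phi]$, then $\hat z$ is the map induced by $\Phi$.
\item[(b)] We have $\widehat{qz}=q\circ\hat z$ when $q$ is an operator $\nu(\gamma)$ with $\gamma\subset N\setminus T'$, or the projection to a given type at a circle of $T'$, or the map induced by a dotted foam in $[0,1]\times N$ from $T'$ to another web.
\end{itemize}
\end{lemma}

\begin{proof}
Place $\Phi$ in $X=[1/3,2/3]\times N\subset[0,1]\times Y$. Join $X$ to the collar $[0,1/4]\times Y$ by a $1$-handle which misses the foam and the arc of basepoints. The union of collar, handle and $X$ is a split cobordism from $(Y,K)\#S^3$ to $(Y,K)\#Z(T,T')$. By (A), it induces $x\mapsto x\otimes[\Phi]$. The rest of $[0,1]\times Y$ is a cobordism $W$ from $(Y,K)\#Z(T,T')$ to $(Y,K')$ which does not depend on $\Phi$. Define $\hat z(x)=J(W)(x\otimes z)$. Then (a) is the composition law. For (b), slide $q$ along the product region $[2/3,1]\times(N,T')$ of $W$.
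\end{proof}

\section{A vanishing theorem}\label{sec:vanish}

\subsection{Surfaces with an odd number of punctures}

\begin{proposition}\label{prop:vanish}
Let $S\subset Y$ be a closed, connected, orientable surface which misses the vertices of $K$ and meets the edges transversely in an odd number of points. Then the summand of $J(Y,K)$ on which $\nu(\gamma)$ is nilpotent for all $\gamma\in H_1(S\setminus K;\F)$ is zero.
\end{proposition}

\begin{proof}
Enlarge the marking data by adding a product neighborhood of $S$, with the trivial bundle. Let $H$ be the resulting instanton homology, with coefficients in $\Gamma\otimes\kk$. Suppose that the summand in the statement is non-zero. We first show that $H\neq0$ and that $w_2+P$ is nilpotent on $H$.

Choose a basis $\gamma_1,\dots,\gamma_r$ of $H_1(S\setminus K;\F)$. Every $SO(3)$ bundle on $S\setminus K$ is trivial, so the new configuration space is a covering of the whole of $\B^\sharp$, with group $H^1(S\setminus K;\F)$ \cite[\S2.4]{KM-Tait}. A loop in $\B^\sharp$ lifts to a loop exactly when the corresponding bundle has $w_2=0$ on each torus $S^1\times\gamma_j$. The covering is therefore a tower of double covers
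\[
 \B_r\to\dots\to\B_1\to\B_0=\B^\sharp,
\]
of which the $j$th is classified by $w_2(\mathbb E)/\gamma_j$. Pull back the perturbation and the local system, and let $H_j$ be the Morse homology of $\B_j$. (Its complex is the quotient of the complex of $\B_r$ by a group of deck transformations.) The double covers give Gysin sequences
\[
 \cdots\to H_{j-1}\to H_j\to H_{j-1}\xrightarrow{\ \nu(\gamma_j)\ }H_{j-1}\to\cdots,
\]
whose maps commute with $w_2$ and with all the $\nu(\gamma_i)$. Since $w_2+P=0$ on $H_0$, it is nilpotent on each $H_j$. Restrict now to the summands where all the $\nu(\gamma_i)$ are nilpotent. If this summand of $H_{j-1}$ is non-zero, then $\nu(\gamma_j)$ has a kernel there, so the corresponding summand of $H_j$ is non-zero. Thus $H=H_r\ne0$.

Next let $I$ be the instanton homology, with coefficients $\F$, of the pair $S^1\times(S,S\cap K)$, marked everywhere by the trivial bundle. Because $S\cap K$ is odd, $S$ is a non-integral surface in the sense of \cite{KM-unknot}. So there are no reducible flat connections, and $I$ is defined and finite-dimensional. Choose a non-zero polynomial $f\in\F[x]$ with $f(w_2)=0$ on $I$.

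The marking region of the product cobordism for $H$ contains a copy of $D^2\times S$. Removing it leaves a cobordism with an extra incoming end $S^1\times S$, and so gives a map
\[
 \mu:H\otimes_\F I\to H.
\]
The local system is defined along $[0,1]\times\theta$, so constant coefficients are the correct ones on the extra end. Let $\phi\in I$ be the relative invariant of $D^2\times(S,S\cap K)$. By the gluing theorem, $\mu(x\otimes\phi)=x$. Moving the point that defines $w_2$ from the extra end to the outgoing end gives $\mu(x\otimes w_2y)=w_2\,\mu(x\otimes y)$ for all $y$. Applying this repeatedly, we obtain
\[
 f(w_2)\,x=\mu(x\otimes f(w_2)\phi)=0
\]
for all $x\in H$. But $P$ is an eigenvalue of $w_2$ on $H$, so $f(P)=0$. This is impossible, as $P$ is transcendental over $\F$.
\end{proof}

\subsection{Spanning surfaces}

A \emph{spanning surface} for a link $C\subset S^3$ is a compact embedded surface with boundary $C$ and no closed components. It need not be connected or orientable. The next lemma is the usual transversality argument for boundary links, in its unoriented form; compare \cite{Hillman}.

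\begin{lemma}\label{lem:surfaces}
Given a coloring of $C$, there is a spanning surface $G_0\sqcup G_1$ such that $\partial G_0$ and $\partial G_1$ consist of the components of even and odd color respectively. If $\det C=0$, then some coloring takes both parities.
\end{lemma}

\begin{proof}
Let $\Z/2*\Z/2$ act on $\R$ by the reflections in $0$ and $1$. A coloring defines a homomorphism from the link group to $\Z/2*\Z/2$, sending the Wirtinger generator of an arc to the reflection in its color. This reflection is conjugate to the first generator if the color is even, and to the second if it is odd. Realize the homomorphism by a map from the link exterior to $\RP^\infty\vee\RP^\infty$.

A reflection generates its own centralizer. So on each boundary torus we may take the map to be a fibration over a line $\RP^1$ in the appropriate summand, of degree $1$ on the meridian. Make the map transverse to a hyperplane in each summand, not containing the wedge point. The two preimages are disjoint surfaces, and together they meet each boundary torus in one longitude. Extend them to $C$ and discard closed components.

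If $\det C=0$, there is a non-constant coloring. Subtract one of its values and divide by the greatest common divisor.
\end{proof}

\begin{corollary}\label{cor:obstructed}
If $s$ is obstructed, then $V(K;s)=0$.
\end{corollary}

\begin{proof}
Apply the lemma to a coloring with odd sum. The boundary of some component $F$ of $G_1$ contains an odd number of vertices. Let $S$ be the boundary of a thin regular neighborhood of $F$. It is connected, it misses $C(s)$, and it meets $s$ in an odd number of points. Loops on $S$ miss the spanning surface, so they have even linking number with $C(s)$. Now apply Lemma~\ref{lem:even-loop} and Proposition~\ref{prop:vanish}.
\end{proof}

\section{Rational tangles}\label{sec:tangles}

\subsection{Families of links}

Let $B\subset S^3$ be a ball meeting a link $C$ in a trivial two-string tangle. For a slope $r\in\Q\cup\{\infty\}$, let $C_r$ be the result of inserting the rational tangle of slope $r$, with $C_\infty=C$. Write $\Delta(p/q,p'/q')=|pq'-p'q|$. Slopes with $\Delta=1$ are \emph{neighbors}, and three mutual neighbors form a \emph{Farey triangle}. Call $r$ \emph{separating} if the two strands of $C_r\cap B$ lie on different components. Each Farey triangle has exactly one separating vertex, and the separating slopes are those at even distance $\Delta$ from it.

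\begin{lemma}\label{lem:D-linear}
There is a slope $\lambda$ such that, for $r\ne\lambda$, we have $b(C_r)=b(C_\lambda)-1$ and the ratio $D(C_r)/\Delta(r,\lambda)$ is independent of $r$.
\end{lemma}

\begin{proof}
The manifolds $\Sigma(C_r)$ are the Dehn fillings of the branched double cover $M$ of the exterior of $B$. Let $\lambda$ be the slope that has finite order in $H_1(M)$. The image of $r$ in $H_1(M)/\Tors$ is $\pm\Delta(r,\lambda)$ times a fixed non-zero element. For $r\ne\lambda$, the order of the torsion of $H_1(M)/\langle r\rangle$ is $|\Tors H_1(M)|$ times the divisibility of this image.
\end{proof}

Represent a class $\omega$ by edges $s$ lying outside $B$. It then defines a class $\omega$ for every $C_r$, and a space $V_r=V(C_r\cup s;s)$. Let $\omega^+$ be obtained by adding one more edge outside $B$, joining the two arcs of $C\setminus B$. In $H_1(S^3,C_r;\F)$ this edge is homologous to the rung, and it is null-homologous if $r$ is not separating.

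For neighbors $r$, $r'$ there is a saddle map $\sigma_{r,r'}:V_r\to V_{r'}$. Call an ordering $(r,r',r'')$ of a Farey triangle \emph{positive} if the three tangles play the roles of $K_2,K_1,K_0$ in (D). In that case $\sigma_{r,r'}$ belongs to an exact triangle whose third term has dimension $d(C_{r''},\omega^+)$. Positivity is preserved by $PSL_2(\Z)$, which acts by orientation-preserving diffeomorphisms of $B$. So the two triangles on an edge traverse it in opposite directions. Taking $r''$ to be non-separating, we see that in any Farey triangle
\begin{equation}\label{eq:triangle}
 d(C_r,\omega),\ d(C_{r'},\omega),\ d(C_{r''},\omega)\quad\text{satisfy the triangle inequalities.}
\end{equation}

\begin{lemma}\label{lem:saddles}
\textup{(a)} If $r$, $r'$ are neighbors and $r$ is not separating, then $\sigma_{r',r}\,\sigma_{r,r'}=0$.

\textup{(b)} If $(r,r',r'')$ is positive and $\sigma_{r',r''}\,\sigma_{r,r'}=0$, then $\sigma_{r,r''}=0$.
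\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:local} with $N=B$, so that $Z$ is a two-component unlink. The product foam is a pair of disks, and the composite of the two saddles is the standard annulus. An element of $J(U)\otimes J(U)$ is determined by its pairings with dotted disks. From the values in (E) we find that the annulus is obtained from the pair of disks by applying
\[
 u_1^2+u_1u_2+u_2^2+P.
\]
On $V_r$, the vertex relation in (B) shows that $u_e$ is constant along each component of $C_r$. So $u_1=u_2$ and $u_1^2=P$, and the displayed operator is zero.

(b) The composite cobordism is the connected sum of the saddle from $r$ to $r''$ with a standard $\RP^2$ of self-intersection $+2$ \cite[\S7]{KM-unknot}. Apply Lemma~\ref{lem:local} to a ball meeting the web in one arc. By (E), summing with this $\RP^2$ multiplies the map by $g(u)$, for a universal polynomial $g$. Since $A$ is a field, it is enough to see that $g\ne0$ in $A$. Take $C_r$ to be the two-component unlink, with $C_{r'}$ and $C_{r''}$ unknots and $s$ empty. Then $\sigma_{r,r'}$ is onto, because a birth followed by this saddle is a product. The map $\sigma_{r',r''}$ is an isomorphism, because the third term of its triangle is zero by Corollary~\ref{cor:obstructed}. So the composite is non-zero in this example.
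\end{proof}

\subsection{Splitting the triangles}

\begin{proposition}\label{prop:linear}
Suppose that $\lambda$ is a separating slope with $d(C_\lambda,\omega^+)=0$. Then there is a number $d_0$ such that, for all $r\ne\lambda$,
\[
 d(C_r,\omega)=d(C_r,\omega^+)=\Delta(r,\lambda)\,d_0 .
\]
\end{proposition}

\begin{proof}
Write $\sigma$ and $\sigma^+$ for the saddle maps in the families with classes $\omega$ and $\omega^+$. List the neighbors of $\lambda$ as $r_j$, $j\in\Z$, so that $(r_j,r_{j+1},\lambda)$ is positive. They are not separating. By hypothesis and exactness, $\sigma_{r_j,r_{j+1}}$ is an isomorphism. This gives the formula for the $r_j$, with $d_0$ their common dimension.

By Lemma~\ref{lem:saddles}(a), it also gives $\sigma_{r_{j+1},r_j}=0$. In the other family, the composite from $r_{j+1}$ through $\lambda$ to $r_j$ passes through the zero space. So $\sigma^+_{r_{j+1},r_j}=0$ by Lemma~\ref{lem:saddles}(b).

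Now consider a Farey triangle not having $\lambda$ as a vertex. Order it positively as $(r,r',r'')$, with the edge $rr'$ facing $\lambda$. We claim that
\[
 \sigma_{r,r'}=\sigma^+_{r,r'}=0.
\]
We have just proved this when the edge is $r_{j+1}r_j$. If it holds for $(r,r',r'')$, then Lemma~\ref{lem:saddles}(b), applied to $(r,r',r'')$ and to $(r'',r,r')$, shows that $\sigma_{r,r''}$ and $\sigma_{r'',r'}$ are zero, and likewise for $\sigma^+$. This is the claim for the next two triangles away from $\lambda$. So it holds for all of them.

Exactness now gives
\[
 d(C_{r''},\omega^+)=d(C_r,\omega)+d(C_{r'},\omega),
\]
and the same with $\omega$ and $\omega^+$ exchanged. Since $\Delta(r'',\lambda)=\Delta(r,\lambda)+\Delta(r',\lambda)$, the formula follows by induction.
\end{proof}

\subsection{The case of a knot}

\begin{proposition}\label{prop:knot}
For a knot $C$, we have $\dim V(C)=2\det C$.
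\end{proposition}

\begin{proof}
Take any family containing $C$, with $\omega=0$, and let $\lambda$ be the slope of Lemma~\ref{lem:D-linear}. Since $\det C_\lambda=0$, the link $C_\lambda$ is not a knot, so it has two components. By Lemma~\ref{lem:surfaces}, some coloring gives them different parities. So $\omega^+$ is obstructed on $C_\lambda$, and Proposition~\ref{prop:linear} applies. It shows that $d/D$ takes the same value on all knots in the family. In particular this ratio is unchanged by a crossing change. For the unknot it is $1$.
\end{proof}

\section{Bands joining disjoint surfaces}\label{sec:bands}

\subsection{Statement of the result}

\begin{proposition}\label{prop:onto}
Let $G$ be a spanning surface for $C\subset S^3$. Let $\beta$ be a band whose ends lie on the boundaries of two different components of $G$, and which is otherwise disjoint from $G$. Put $C_\beta=\partial(G\cup\beta)$. Then the saddle map $V(C)\to V(C_\beta)$ is onto.
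\end{proposition}

Most of the proof concerns the case that one of the two components is an annulus or a M\"obius band. We treat that case as a local problem, in which the ambient manifold is allowed to vary.

\subsection{The local problem}

Let $F$ be an annulus or a M\"obius band, and let $\beta$ be a band running from $\partial F$ to a short additional strand $\tau$. Let $N_0$ be a regular neighborhood of $F$, and let $N$ be the union of $N_0$ with a neighborhood of $\beta$, so that $\tau$ has its ends on $\partial N$. Both are solid tori. In $N$ we have three tangles, related as in (D) inside a ball $B$ around the band:
\begin{itemize}
\item $K_2=\partial F\cup\tau$;
\item $K_1$, the result of surgery along $\beta$;
\item $K_0$, the result of surgery along $\beta$ with a half-twist of the appropriate sign.
\end{itemize}
The rung of $L_2$ is the core of $\beta$, and the rung of $L_0$ runs across the twisted band. We use the same letters for the webs obtained in a completion.

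Choose loops $\gamma_1,\gamma_2$ in $\partial N_0\cap\partial N$ which are a longitude and a meridian of $N_0$. For any of these webs, in any completion, let
\[
 \Jo\subset J
\]
be the summand on which $\nu(\gamma_1)$ and $\nu(\gamma_2)$ are nilpotent and the operators of the edges meeting $\partial B$ are invertible. Let $\pi$ be the projection to $\Jo$. It commutes with the maps in the exact triangles. On $\Jo$, the rung belongs to the $1$-set and the other edges in $N$ do not. (When $F$ is an annulus, one boundary circle $c$ misses $B$. But $\nu(\gamma_2)$ is the sum of $u_c$ and the operator of an edge meeting $\partial B$, so $u_c$ is invertible too.)

\begin{proposition}\label{prop:local-onto}
In every completion, the saddle $\Jo(K_2)\to\Jo(K_1)$ is onto.
\end{proposition}

Call a collection of completions \emph{faithful} if every non-zero $z\in\Jo(Z(K_1,K_1))$ has $\hat z\ne0$ in at least one of them. Here and below, $Z(K_1,T)$ is regarded as a completion of its second half $(N,T)$, and $\Jo$ is defined accordingly.

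\begin{lemma}\label{lem:test}
If Proposition~\ref{prop:local-onto} holds for each member of a faithful collection, then it holds for all completions.
\end{lemma}

\begin{proof}
The torus $\partial N_0$ meets $L_2$ in one point. So $\Jo(L_2)=0$ in every completion, by Proposition~\ref{prop:vanish}, and the saddle $\Jo(K_1)\to\Jo(K_0)$ is an isomorphism. The rung of $L_0$ is null-homologous in $(N,K_0)$: a null-homology is formed by $F$ and half of the twisted band. So (C) gives $\Jo(K_0)\cong\Jo(L_0)$.

The resulting isomorphism $\Jo(K_1)\cong\Jo(L_0)$ is made from maps induced by dotted foams in $[0,1]\times N$ and their inverses. It holds in every completion, including the one whose exterior is $(-N,K_1)$. By Lemma~\ref{lem:local}(b), it is compatible with $z\mapsto\hat z$. Therefore a faithful collection also detects every non-zero element of $\Jo(Z(K_1,L_0))$.

Let $\Phi$ be the foam from $K_1$ to $L_0$ in the exact sequence
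\begin{equation}\label{eq:seq}
 \cdots\to J(L_0)\to J(K_2)\to J(K_1)\xrightarrow{\ \Phi\ }J(L_0)\to\cdots,
\end{equation}
and let $z=\pi[\Phi]$. In any completion, $\hat z=\pi\circ J(\Phi)=J(\Phi)\circ\pi$. So the saddle is onto $\Jo(K_1)$ if and only if $\hat z=0$. If this holds throughout a faithful collection, then $z=0$, and it holds always.
\end{proof}

It remains to find faithful collections. The arc component of $K_1$ is parallel to $\partial N$, across a disk which leads outward from the edge of $F\cup\beta$. So $Z(K_1,K_1)$ is $S^1\times S^2$, containing a split unknot $U$ which is the double of this arc. If $F$ is a M\"obius band, there are no other components. If $F$ is an annulus, there are also $c$ and its mirror image, which form $S^1\times\{\text{two points}\}$.

\subsection{Two calculations in $S^1\times S^2$}

\begin{lemma}\label{lem:S1S2}
Let $\nu$ be the operator of a loop $S^1\times\{\mathrm{point}\}$.

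\textup{(a)} $J(S^1\times S^2,\emptyset)\cong\kk[\nu]/\bigl(\nu^2(\nu^2+P)\bigr)$.

\textup{(b)} For the link $S^1\times\{\text{two points}\}$, let $u$ be the edge operator, which is the same for both components. The summand of $J$ where $u$ is invertible and $\nu$ is nilpotent has dimension at most $4$.
\end{lemma}

\begin{proof}
The orbifold fundamental groups are $\Z$ and $\Z\times\Z/2$. For both, $H^0$ and $H^1$ with coefficients in $\mathfrak{so}(3)$ have equal dimension, so the space of $1$-cocycles has dimension $3$ at every representation. The critical sets are $SO(3)$ and an $O(2)$-bundle over $\RP^2$. These are $3$-manifolds, so they are Morse--Bott. The second consists of two circle bundles over $\RP^2$. By (F), $\dim J$ is at most $4$ in the first case and at most $12$ in the second.

(a) Regard $S^1\times S^2$ as $Z(\emptyset,\emptyset)$ for a solid torus, and let $z$ be the class of the product cobordism. Take the completion in which the solid torus links each component of a two-component unlink once. Then $\widehat{\nu^jz}=(u_1+u_2)^j$ on $J(U)\otimes J(U)$. By (E), the minimal polynomial of $u_1+u_2$ is $x^2(x^2+P)$. So $z,\nu z,\nu^2z,\nu^3z$ are independent. They are therefore a basis, and $\nu$ has this same minimal polynomial.

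(b) The link is null-homologous mod $2$. By (C) and (a), the summand where $u=0$ has dimension $4$. So the summand where $u$ is invertible has dimension at most $8$. Consider the diffeomorphism which rotates $S^2$ once about the two points as we go around $S^1$. It preserves $u$ and carries $\nu$ to $\nu+u$. Where $u$ is invertible, the summands on which $\nu$ and $\nu+u$ are nilpotent are therefore isomorphic, and they intersect in zero.
\end{proof}

\subsection{The case of the annulus}

Let $F$ be an annulus, and write $u$ for the operator of the arc of $K_1$. By (A) and Lemma~\ref{lem:S1S2}(b),
\[
 \dim\Jo(Z(K_1,K_1))\le 4\cdot2=8.
\]
We use two completions in $S^3$. In both, $F$ is a flat planar annulus and $\tau$ is closed up to a small split unknot. In the first there is nothing else. In the second there is one more circle $e$, a meridian of $N$. In both cases the saddle is onto, because a birth followed by the saddle is a product.

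In the first completion, $K_1$ is an unlink $c\cup c'$, and $\Jo(K_1)=A\otimes A$. It has type $0$ at $c$, because the torus around $c$ is homologous to a sphere, on which flat bundles are trivial.

In the second, $K_1=c\cup c'\cup e$ and $\Jo(K_1)=V(K_1;\{e\})$. By (C) we may pull $e$ across $c'$, in a ball disjoint from $c$. This does not affect the type at $c$, and it gives
\[
 \Jo(K_1)\cong V(\mathcal H;\{e\})\otimes A,
\]
where $\mathcal H=c\cup e$ is a Hopf link. By (C) again, $V(\mathcal H;\{e\})\cong A$. Since $A$ is a field, this summand has a single type. A symmetry of $\mathcal H$ exchanges its components and preserves the torus between them, so $V(\mathcal H;\{c\})$ has the same type. The critical set of type $0$ for $\mathcal H$ consists of the representations sending both meridians to the same involution. It is a copy of $\RP^2$, and is Morse--Bott because the orbifold fundamental group is finite. So $\dim J^0(\mathcal H)\le3$, which leaves no room for two summands of dimension $2$. Thus in the second completion $\Jo(K_1)$ is again $A\otimes A$, but of type $1$.

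Write the class of the product foam in $J(Z(K_1,K_1))$ as $z_0+z_1$, according to type at $c$. Consider the eight elements
\[
 \pi\,u^a\,u_c^{\,a'}z_i,\qquad a,a',i\in\{0,1\}.
\]
By Lemma~\ref{lem:local}, such an element acts as $u^au_c^{a'}$ on the copy of $A\otimes A$ of type $i$, and as zero on the other copy. These eight actions are linearly independent. So the eight elements are a basis of $\Jo(Z(K_1,K_1))$, and the two completions are a faithful collection. By Lemma~\ref{lem:test}, Proposition~\ref{prop:local-onto} holds for the annulus.

If $F$ is a component of a spanning surface of a link $C\subset S^3$, then $V(C)$ and $V(C_\beta)$ lie in $\Jo$, by Lemma~\ref{lem:even-loop}. The saddle commutes with the edge operators. So Proposition~\ref{prop:onto} is now proved when one of the two components is an annulus.

\subsection{The case of the M\"obius band}

Let $F$ be a M\"obius band with core $\gamma_0$, and let $m$ be a meridian of $\partial F$. These are a basis of $H_1(N_0\setminus\partial F;\F)$, and both have odd intersection number with $F$. Since $\gamma_1$ and $\gamma_2$ miss $F$, we have $\gamma_1=\gamma_0+m$ and $\gamma_2=0$. So $\Jo(K_1)$ is the summand where $u$ is invertible and $\nu(\gamma_0)+u$ is nilpotent. By (A) and Lemma~\ref{lem:S1S2}(a),
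\[
 \dim\Jo(Z(K_1,K_1))=2\cdot2=4.
\]

One completion will be enough. Consider the Seifert fibration of $S^3$ by the orbits of $t\cdot(x,y)=(tx,t^2y)$. Each regular fiber is an unknot which links the exceptional fiber once. In the base, take an embedded path starting at the cone point $p_0$ and passing in turn through $p_1,p_2,p_3$. Over the three segments of the path lie a M\"obius band $F$ and annuli $F'$ and $F''$. Let $K_2$ be the union of the fibers over $p_1,p_2,p_3$, which is the $(3,6)$ torus link. Let $\beta$ be a rectangle running across $F'$.

The surface $F\sqcup F''$ spans $K_2$, and $\beta$ joins its two components. Since $F''$ is an annulus, we already know that $V(K_2)\to V(K_1)$ is onto.

On the other hand, $K_1$ consists of the boundary of the disk $F'\setminus\beta$ and the fiber over $p_3$. It is an unlink. The core $\gamma_0$ of $F$ is the exceptional fiber, which misses the disk and links the other component once. So $\nu(\gamma_0)$ is the edge operator of that other component. Hence $\Jo(K_1)=V(K_1)=A\otimes A$, and the operators
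\[
 1,\quad u,\quad\nu(\gamma_0),\quad u\,\nu(\gamma_0)
\]
are independent on it. As before, they arise from four elements of $\Jo(Z(K_1,K_1))$, which must be a basis. So this completion is faithful. By Lemma~\ref{lem:test}, the proof of Proposition~\ref{prop:local-onto} is complete. It follows as above that Proposition~\ref{prop:onto} holds when one of the two components is a M\"obius band.

\subsection{The general case}

\begin{proof}[Proof of Proposition~\ref{prop:onto}]
Let $F$ be one of the two components joined by $\beta$. Forming a boundary connected sum with a small M\"obius band, away from $\beta$, changes $C$ only by an isotopy. So we may suppose that $F$ is non-orientable. It is then a boundary connected sum of annuli and M\"obius bands. We prove the proposition whenever one of the two components is such a sum, by induction on the number of summands. The case of one summand has been done.

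If there are more, then $F=F'\cup\beta'\cup F''$, where $F'$ and $F''$ have fewer summands, $\beta'$ is a band joining them, and $\beta$ is attached to $F'$. Start from the surface $G\setminus\beta'$. Attaching $\beta$ induces a surjection, by the inductive hypothesis for $F'$. Attaching $\beta'$ after that induces a surjection, by the inductive hypothesis for $F''$. The bands are disjoint, so the composite is also obtained by attaching $\beta'$ first and $\beta$ second. In that order, the second map is $V(C)\to V(C_\beta)$, which is therefore onto.
\end{proof}

The corresponding statement for $D$ is classical.

\begin{lemma}\label{lem:D-band}
In the situation of Proposition~\ref{prop:onto}, $D(C)=2D(C_\beta)$.
\end{lemma}

\begin{proof}
For a connected spanning surface, the Gordon--Litherland form presents $H_1(\Sigma(C))$ \cite{GL}. Joining two components of a surface by a tube adds a zero row and column to the form. So if $G$ has $k$ components, then $H_1(\Sigma(C))$ is the sum of $\Z^{k-1}$ and the cokernel of the form of $G$. Attaching $\beta$ leaves the form unchanged and reduces $k$ by one.
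\end{proof}

\section{Proof of the main theorem}

The obstructed case of Theorem~\ref{thm:main} is Corollary~\ref{cor:obstructed}. It remains to show that $d(C,\omega)\le D(C)$, with equality when $\omega$ is balanced. We prove both by induction on the number $n$ of components of $C$. The case $n=0$ follows from (A) and (C), and the case $n=1$ is Proposition~\ref{prop:knot}. Let $n\ge2$.

We shall use families $C_r$ in which $B$ is a neighborhood of an arc joining two different components of $C=C_\infty$. In such a family, $C_r$ has $n-1$ components whenever $r$ has odd denominator.

\subsection{The upper bound}

Suppose first that $\det C=0$. By Lemma~\ref{lem:surfaces}, $C$ has a disconnected spanning surface $G$. Its complement is connected, by Alexander duality, so there is a band $\beta$ as in Proposition~\ref{prop:onto}. Take $B$ around $\beta$. The links $C_0$ and $C_1$ are obtained by attaching $\beta$ with different numbers of half-twists. By \eqref{eq:triangle}, the inductive hypothesis and Lemma~\ref{lem:D-band},
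\[
 d(C,\omega)\le D(C_0)+D(C_1)=D(C).
\]

Suppose next that $\det C\ne0$, and use any arc joining two components. The slope $\lambda$ of Lemma~\ref{lem:D-linear} is not $\infty$. If $m<\lambda<m+1$ for an integer $m$, then in the same way
\[
 d(C,\omega)\le D(C_m)+D(C_{m+1})=D(C).
\]

If $\lambda$ is an integer, we first add a trefoil. Let $C_{r,t}$ be obtained by inserting in $B$ the sum of two rational tangles, of slopes $r$ and $t$. For an integer $m$ we have $C_{m,t}=C_{m+t}$ and $C_{\infty,m}=C$. The link $C_{\infty,\infty}$ is the split union of $C$ and an unknot. On it, the class $\omega^+$ of the family $t\mapsto C_{\infty,t}$ is obstructed, because the unknot is odd. Proposition~\ref{prop:linear} for this family gives
\[
 d(C_{\infty,1/3},\omega)=3\,d(C,\omega).
\]
Now apply \eqref{eq:triangle} to the family $r\mapsto C_{r,1/3}$ and the triangle $\infty,\lambda,\lambda-1$. With the inductive hypothesis and Lemma~\ref{lem:D-linear}, it gives
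\[
 3\,d(C,\omega)\le D(C_{\lambda+1/3})+D(C_{\lambda-2/3})=D(C)+2D(C).
\]
This proves the upper bound.

\subsection{The lower bound}

\begin{lemma}\label{lem:arc}
Two distinct equivalent components of $C$ can be joined by an arc such that every coloring of $C$ is constant in the corresponding ball $B$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_l$ be the arcs of a diagram, with $a_1$ and $a_2$ on the two components, and let $x_i$ be the Wirtinger generators. The function $c\mapsto(c(a_1)-c(a_2))/2$ is a homomorphism $\Col(C)\to\Z$. As $\Col(C)$ is a direct summand of $\Z^l$, it can be written as $\sum n_ic(a_i)$ with $n_i\in\Z$. Evaluating on a constant coloring gives $\sum n_i=0$.

Under the representation defined by $c$, as in Lemma~\ref{lem:surfaces}, the element $x_ix_1$ is translation by $2(c(a_i)-c(a_1))$. So $g=\prod(x_ix_1)^{n_i}$ is translation by $c(a_1)-c(a_2)$. It follows that $x_1$ and $gx_2g^{-1}$ map to the same reflection, for every $c$. Choose an embedded arc which runs from $a_1$ to the basepoint, follows $g$, and then runs to $a_2$. These two meridians generate $\pi_1(B\setminus C)$.
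\end{proof}

Let $\omega$ be balanced, and suppose first that two distinct components are equivalent. Use the arc of Lemma~\ref{lem:arc}. Every coloring of $C$ extends by a constant over each rational tangle. This identifies $\Col(C)$ with the direct summand of $\Col(C_r)$ consisting of the colorings that are constant in $B$. So $b(C_r)\ge b(C)$ for all $r$, and therefore $\lambda\ne\infty$.

For an integer $m>\lambda$, the groups $\Col(C)$ and $\Col(C_m)$ then have the same rank, so they are equal. Since $C_m$ is obtained by merging two equivalent components, $\omega$ is still balanced on $C_m$. By \eqref{eq:triangle}, the inductive hypothesis and Lemma~\ref{lem:D-linear},
\[
 d(C,\omega)\ge d(C_{m+1},\omega)-d(C_m,\omega)=D(C_{m+1})-D(C_m)=D(C).
\]

Suppose finally that no two components are equivalent. Then $\det C=0$, and the only balanced class is $\omega=0$. Choose $G$ and $\beta$ as in the proof of the upper bound. Consider the exact sequence \eqref{eq:seq} for the ball around $\beta$, with $K_2=C$ and $K_1=C_\beta$. By Proposition~\ref{prop:onto}, it yields a short exact sequence
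\[
 0\to V(L_0;\{\text{rung}\})\to V(C)\to V(K_1)\to0.
\]
The rung has both ends on one component of $K_0$, so it is null-homologous. By the inductive hypothesis and Lemma~\ref{lem:D-band},
\[
 d(C,0)=D(K_0)+D(K_1)=D(C).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Tait}]
The first inequality is \eqref{eq:semicont}, and the second follows from \eqref{eq:edge} and the theorem. For the third, a link $C$ with $n\ge1$ components has $H_1(\Sigma(C);\F)$ of dimension $n-1$, so $D(C)\ge2^n$. This also holds for $n=0$. A Tait coloring consists of an even $1$-set, formed by the edges of the first color, and one of two alternating colorings on each component of $C(s)$. So $\Tait(K)\le\sum D(C(s))$, the sum being over even $1$-sets, and these are balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
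We check that an unbalanced $1$-set is obstructed. Consider the equivalence classes containing an odd number of vertices. Their number is even and positive. If it is two, then a coloring which distinguishes the two classes has odd sum. This is the case if there are at most two odd components. It is also the case if $b\le1$, because there are at most $2^b$ classes. For an unlink, color one odd component by $1$ and the others by $0$.

The last observation also shows that a balanced $1$-set of a planar web is even. It then contributes $2^n$, where $n$ is the number of components of $C(s)$, so the sum is $\Tait(K)$. For bipartite webs and for links, every $1$-set is even.
\end{proof}

\subsection{Some non-planar examples}

A handcuff graph has a single $1$-set, for which $C(s)$ has two odd components. This $1$-set is balanced if $\det C(s)\ne0$ and obstructed otherwise. So every embedding has rank $2\det C(s)$. This includes the ranks $0$ and $4$ found for the tangled and linked handcuffs in \cite[\S6.4]{KM-def}.

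The Petersen graph has six $1$-sets, each complementary to a pair of $5$-cycles. For any embedding $K$ we obtain in the same way
\[
 \rank_R\Js(K;\Gamma)=2\sum_s\det C(s).
\]
By a theorem of Sachs \cite{Sachs}, one of these six links has odd linking number. Its components cannot bound disjoint surfaces, so its determinant is non-zero by Lemma~\ref{lem:surfaces}. The rank is therefore positive for every embedding of the Petersen graph, although the graph has no Tait colorings.

\begin{thebibliography}{99}

\bibitem{DS} A.~Daemi and C.~Scaduto. Equivariant aspects of singular instanton Floer homology. arXiv:1912.08982.

\bibitem{Froyshov} K.~A. Fr{\o}yshov. Equivariant aspects of Yang--Mills Floer theory. \emph{Topology} 41 (2002), 525--552.

\bibitem{GL} C.~McA. Gordon and R.~A. Litherland. On the signature of a link. \emph{Invent. Math.} 47 (1978), 53--69.

\bibitem{Hillman} J.~A. Hillman. Spanning links by non-orientable surfaces. \emph{Quart. J. Math. Oxford} 31 (1980).

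\bibitem{KR} M.~Khovanov and L.-H. Robert. Foam evaluation and Kronheimer--Mrowka theories. \emph{Adv. Math.} 376 (2021). arXiv:1808.09662.

\bibitem{KM-unknot} P.~B. Kronheimer and T.~S. Mrowka. Khovanov homology is an unknot-detector. \emph{Publ. Math. IH\'ES} 113 (2011), 97--208.

\bibitem{KM-Tait} P.~B. Kronheimer and T.~S. Mrowka. Tait colorings, and an instanton homology for webs and foams. \emph{J. Eur. Math. Soc.} 21 (2019). arXiv:1508.07205.

\bibitem{KM-tri} P.~B. Kronheimer and T.~S. Mrowka. Exact triangles for $SO(3)$ instanton homology of webs. \emph{J. Topol.} 9 (2016). arXiv:1508.07207.

\bibitem{KM-def} P.~B. Kronheimer and T.~S. Mrowka. A deformation of instanton homology for webs. \emph{Geom. Topol.} 23 (2019). Section numbers refer to the preprint, arXiv:1710.05002.

\bibitem{KM-BN} P.~B. Kronheimer and T.~S. Mrowka. Instantons and Bar-Natan homology. \emph{Compos. Math.} 157 (2021). arXiv:1910.11128.

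\bibitem{KM-SU3} P.~B. Kronheimer and T.~S. Mrowka. $SU(3)$ instanton homology for webs and foams. arXiv:2505.02755.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o. Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary. \emph{Adv. Math.} 173 (2003), 179--261.

\bibitem{Sachs} H.~Sachs. On a spatial analogue of Kuratowski's theorem on planar graphs -- an open problem. In \emph{Graph Theory ({\L}ag\'ow, 1981)}, Lecture Notes in Math. 1018, Springer, 1983.

\bibitem{Zhuang} Z.~Zhuang. The dimension of Kronheimer--Mrowka instanton homology group for plane trivalent graphs. arXiv:2202.13091.

\end{thebibliography}

\end{document}
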